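\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\SP}{\mathbf{SP}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\dv}{div}
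\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\title[KSBA compactification by cutting a square]{KSBA compactification of Kond\=o's family of K3 surfaces by cutting a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eight points on $\PP^1$ determine a K3 surface with a purely non-symplectic automorphism of order four. Moon and Schaffler proved that the KSBA compactification of this family is a finite quotient of Kirwan's partial desingularization of $(\PP^1)^8\git\SL_2$. We give a short proof of their theorem. All the degenerations are obtained by cutting the Newton square of the branch curve along a line through its center, and their singularities are controlled by one identity between differential forms. No step of the minimal model program is performed.
\end{abstract}

\maketitle

\section{Introduction}

To identify a compactification by Koll\'ar--Shepherd-Barron--Alexeev (\emph{KSBA}) stable pairs, one usually lists the possible degenerations and computes a stable replacement for each of them. In this paper we revisit an example in which the stable family can be written down at once.

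Let $\bU\subseteq(\PP^1)^8$ be the set of configurations of distinct points. For $\bp=(p_1,\ldots,p_8)\in\bU$, let $f$ and $g$ be binary quartics with zeros $p_1,\ldots,p_4$ and $p_5,\ldots,p_8$. Denote by $X_\bp$ the double cover of $\PP^1\times\PP^1$ with branch curve
\begin{equation}\label{eqn:B}
	B_\bp:\quad y_0y_1\bigl(y_0^2f(x_0,x_1)+y_1^2g(x_0,x_1)\bigr)=0,
\end{equation}
and by $R_\bp$ the ramification divisor. Kond\=o \cite{Kon07} showed that the minimal resolutions of these surfaces form a five-dimensional family of $U(2)\oplus D_4^{\oplus2}$-polarized K3 surfaces with a purely non-symplectic automorphism of order four. Fix a rational number $0<\epsilon\ll1$. Let $\overline{\bK}'$ be the closure of the set of pairs $(X_\bp,\epsilon R_\bp)$, $\bp\in\bU$, in the coarse moduli space of stable pairs, and let $\overline{\bK}$ be its normalization.

\begin{theorem}[{Moon--Schaffler \cite[Theorem 1.1]{MS21}}]\label{thm:main}
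Let $\bP$ be Kirwan's partial desingularization of $(\PP^1)^8\git\SL_2$ for the symmetric linearization. Let $H\cong(S_4\times S_4)\rtimes S_2$ be the stabilizer in $S_8$ of the partition $\{1,2,3,4\}\sqcup\{5,6,7,8\}$. Then $\overline{\bK}\cong\bP/H$.
\end{theorem}

\subsection{Idea of the proof}

As in \cite{MS21}, we construct a morphism $\bP\to\overline{\bK}'$ and show that it is finite. The difficulty is to find the stable pairs over the exceptional divisors of $\bP$. Moon and Schaffler divide these divisors into three types and modify the family by a different sequence of blow-ups for each type; the third involves a weighted blow-up and a flip. They inspect the singularities for each collision of points, and contract the superfluous components using vanishing and semi-ampleness theorems for semi-log canonical pairs. A comparison of two moduli stacks then takes them from $\PP^1\times\PP^1$ to the double covers.

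We replace all of this by two observations.
\begin{enumerate}
\item Near an exceptional divisor, the branch curve has an equation $wF+w^{-1}G=0$ in which $w$ is a monomial. Cutting the square $[-2,2]^2$ in the direction of $w$ defines a toric degeneration of $\PP^1\times\PP^1$ on which the branch curve is ample and bi-anticanonical by construction.
\item The substitution $r=w^2F/G$ separates the variables in the two-form of the double cover. Hence all discrepancies can be read off from a union of horizontal and vertical lines in $\PP^1\times\PP^1$, whichever points collide.
\end{enumerate}
We use no result of \cite{MS21}. Apart from textbook facts on toric varieties and discrepancies, we need only the construction of $\bP$ and the general properties of the moduli space of stable pairs listed in \S\,\ref{ssec:moduli}.

\subsection{Relation to earlier work}

The limit surfaces were first found in \cite{MS21}. From that paper we also take the idea of checking finiteness on an exceptional divisor $\PP^2\times\PP^2$ one factor at a time. Toric degenerations attached to subdivisions go back to Mumford \cite{Mum72} and Alexeev \cite{Ale02}, and Schaffler \cite{Sch22} applied them to a family of Enriques surfaces. Alexeev and Thompson \cite[Lemma 3.4]{AT21} construct components of degenerate K3 surfaces from polygons whose sides pass through a given point or lie at lattice distance two from it; the two halves of our square are of this kind. The cutting lines also occur in the GIT of $(4,4)$ curves \cite[\S\,3]{LO21}. The substitution in (2) expresses the known fact that $X_\bp$ is birational to a $\ZZ/4\ZZ$-quotient of a product of two curves (compare \cite{Kon07, DK07}).

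On the Hodge theoretic side, Gallardo, Kerr, and Schaffler \cite{GKS21} use Theorem~\ref{thm:main} to identify $\overline{\bK}$ with a finite quotient of a toroidal compactification. Alexeev, Engel, and Han \cite{AEH24} prove, by means of Kulikov models, that stable pair compactifications defined by fixed curves of non-symplectic automorphisms are semitoroidal. The corresponding semifans are computed for other families in \cite{ADH24}. Periods play no role in our argument.

\subsection{Structure of the paper}

The discrepancy computation is in \S\,\ref{sec:K3}. In \S\,\ref{sec:stablepairs} we apply it to GIT stable configurations. In \S\,\ref{sec:charts} we give coordinates near the exceptional divisors of $\bP$, and in \S\,\ref{sec:square} we write down the stable family in these coordinates. Theorem~\ref{thm:main} is proved in \S\,\ref{sec:proof}. The ground field is $\CC$.

\section{Kond\=o's K3 surfaces and their two-form}\label{sec:K3}

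\subsection{The branch curve in toric coordinates}

Equation \eqref{eqn:B} defines $B_\bp$, $X_\bp$, and $R_\bp$ for every $\bp\in(\PP^1)^8$. Put $x=x_0/x_1$ and $y=y_0/y_1$, and regard $f$ and $g$ as polynomials in $x$ of degree at most four. If $\partial_P$ is the toric boundary of $P:=\PP^1\times\PP^1$, then
\begin{equation}\label{eqn:phi}
	B_\bp=\dv(\varphi)+2\partial_P,\qquad \varphi:=x^{-2}\bigl(yf+y^{-1}g\bigr).
\end{equation}
Rescaling $f$ or $g$ changes $B_\bp$ by a rescaling of $y$, and exchanging $f$ and $g$ changes it by $y\mapsto y^{-1}$. So the isomorphism class of $(X_\bp,R_\bp)$ depends only on the $(\SL_2\times H)$-orbit of $\bp$.

\subsection{Separation of variables}

Let $\theta$ be a nonzero rational $k$-canonical form on a normal projective surface $Y$. The log discrepancy of a prime divisor $V$ over $Y$ with respect to the pair $(Y,-\frac1k\dv_Y\theta)$ is
\[
	A(V,\theta):=1+\tfrac1k\ord_V\theta .
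\]
This number depends on $\theta$ and on the valuation $V$, but not on the birational model $Y$. Divisors on $Y$ count as divisors over $Y$.

\begin{lemma}\label{lem:form}
Let $F,G\in\CC(x)$ be nonzero. Define a bicanonical form of the field $\CC(x,w)$ and a $\QQ$-divisor on $\PP^1$ by
\[
	\theta:=\frac{1}{wF+w^{-1}G}\left(\frac{dx}{x}\wedge\frac{dw}{w}\right)^{2},
	\qquad
	\Gamma:=-\frac14\dv\frac{(dx)^4}{x^4FG}.
\]
\begin{enumerate}
\item If all coefficients of $\Gamma$ are less than $1$, then $A(V,\theta)>0$ for all $V$.
\item Suppose that $F(0)=G(0)=1$ and that all coefficients of $\Gamma$ away from $0$ are less than $1$. Let $D$ be the divisor $\{x=0\}$ on $\Spec\CC[x,w^{\pm1}]$. Then $A(D,\theta)=0$, and $A(V,\theta)>0$ for all $V\neq D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r:=w^2F/G$. Then $\CC(x,w)$ is a quadratic extension of $\CC(x,r)$ with Galois involution $w\mapsto-w$. We have
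\[
	(wF+w^{-1}G)^2=FG\,\frac{(r+1)^2}{r},\qquad
	\frac{dx}{x}\wedge\frac{dr}{r}=2\,\frac{dx}{x}\wedge\frac{dw}{w}.
\]
Therefore $16\,\theta^2$ is the pull-back of
\[
	\theta':=\frac{(dx\wedge dr)^4}{x^4FG\cdot r^3(r+1)^2}.
\]
On $\PP^1\times\PP^1$ with coordinates $(x,r)$, the divisor
\[
	-\tfrac14\dv\theta'=\Gamma\times\PP^1+\PP^1\times\left(\tfrac34[0]+\tfrac12[-1]+\tfrac34[\infty]\right)
\]
has simple normal crossings. Its coefficients are less than $1$, except that $D':=\{0\}\times\PP^1$ has coefficient $1$ in case (2). By \cite[Corollary 2.31]{KM98}, $A(V',\theta')>0$ for all $V'$, except that $A(D',\theta')=0$ in case (2).

Every divisor $V$ of $\CC(x,w)$ lies over a divisor $V'$ of $\CC(x,r)$. If $e$ is the ramification index, the Hurwitz formula gives $A(V,\theta)=e\,A(V',\theta')$ \cite[proof of Proposition 5.20]{KM98}. This proves (1). In case (2), $D$ lies over $D'$ because $r|_D=w^2$ is not constant. It is the only divisor over $D'$ because it is Galois invariant.
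\end{proof}

\section{Stable pairs and double covers}\label{sec:stablepairs}

\subsection{The moduli space}\label{ssec:moduli}

\begin{definition}
Let $X$ be a connected projective surface which is $S_2$, and smooth or nodal in codimension one. Let $\Delta$ be an effective $\QQ$-divisor containing no component of the double curve. The pair $(X,\Delta)$ is \emph{stable} if $K_X+\Delta$ is $\QQ$-Cartier and ample, and the normalization of $X$, with boundary the conductor plus the preimage of $\Delta$, is log canonical.
\end{definition}

We use the following general facts. For the first two see \cite[Chapters 4 and 8]{Kol23}, and for the third see \cite[Theorem 1.20]{Fuj14}.
\begin{enumerate}
\item[(M1)] Stable surface pairs $(X,\epsilon R)$ with $(K_X+\epsilon R)^2=16\epsilon^2$ have a projective coarse moduli space $\SP$, whose closed points are their isomorphism classes.
\item[(M2)] Let $\cX\to S$ be a flat projective Gorenstein morphism to a smooth variety, and let $\cR$ be a relative effective Cartier divisor. If all fibers $(\cX_s,\epsilon\cR_s)$ are pairs as in (M1), then the induced map $S\to\SP$ is a morphism.
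\item[(M3)] The automorphism group of a stable pair is finite.
\end{enumerate}
The families in (M2) are admitted by all the usual versions of the moduli functor, including the one chosen in \cite{MS21}.

\subsection{Double covers}

\begin{lemma}\label{lem:cover}
Let $Y$ be a normal projective surface, $D$ a prime divisor or zero, and $B$ an effective Cartier divisor. Suppose that $\theta$ is a rational bicanonical form with $\dv_Y\theta=-2D-B$, that $A(V,\theta)>0$ for all $V\neq D$, and that $A(D,\theta)=0$ if $D\neq0$.
\begin{enumerate}
\item The divisor $B$ is reduced and has no component in common with $D$.
\item Let $\pi:X\to Y$ be a normal double cover with branch divisor $B$ and ramification divisor $R$. Then $(X,\pi^{-1}(D)+\epsilon R)$ is log canonical for $0<\epsilon\le\epsilon_0$, where $\epsilon_0>0$ depends only on $Y$, $D$, and the linear system $|B|$.
\end{enumerate}
\end{lemma}

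\begin{proof}
Part (1) is the hypothesis for the divisors $V$ lying on $Y$. The log discrepancy of $V$ with respect to $(Y,D+\frac{1+\epsilon}{2}B)$ is $A(V,\theta)-\frac{\epsilon}{2}\ord_VB$. Log canonicity can be tested on finitely many divisors of a log resolution, so this pair is log canonical for small $\epsilon$. The bound is uniform, since $|B|$ is a finite union of locally closed subsets over which there are simultaneous log resolutions. Finally,
\[
	K_X+\pi^{-1}(D)+\epsilon R=\pi^*\left(K_Y+D+\tfrac{1+\epsilon}{2}B\right),
\]
and finite crepant pull-back preserves log canonicity \cite[Proposition 5.20]{KM98}.
\end{proof}

We will apply the lemma to finitely many linear systems, so a single $\epsilon_0$ serves throughout.

\subsection{Stable point configurations}

A configuration $\bp$ is GIT stable if no four of its points coincide, and semi-stable if no five do. Let $\bP^\circ$ be the geometric quotient of the stable locus by $\SL_2$.

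\begin{proposition}\label{prop:interior}
If $\bp$ is stable, then $(X_\bp,\epsilon R_\bp)$ is a stable pair. The resulting map $\bP^\circ\to\SP$ is a morphism.
\end{proposition}

\begin{proof}
In Lemma~\ref{lem:form} take $w=y$, $F=f/x^2$, and $G=g/x^2$. Then $\dv_P\theta=-B_\bp$ by \eqref{eqn:phi}, and $\Gamma=\frac14\sum_{i=1}^8[p_i]$ has coefficients at most $\frac34$. By Lemmas~\ref{lem:form}(1) and \ref{lem:cover}, $B_\bp$ is reduced, hence $X_\bp$ is normal, and $(X_\bp,\epsilon R_\bp)$ is log canonical. Moreover $K_{X_\bp}\sim0$, and $R_\bp$ is a Cartier divisor whose class is the pull-back of $\cO(2,2)$. So the pair is stable, with $(K_{X_\bp}+\epsilon R_\bp)^2=16\epsilon^2$.

Zariski locally on the stable locus, $f$ and $g$ can be chosen to depend regularly on $\bp$, and the double covers then form a family as in (M2). We obtain an $\SL_2$-invariant morphism from the stable locus to $\SP$, which descends to $\bP^\circ$.
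\end{proof}

\section{Coordinates on the partial desingularization}\label{sec:charts}

We recall the construction of $\bP$ from \cite[\S\S\,6 and 9]{Kir85}. For each partition $\{1,\ldots,8\}=I\sqcup J$ into two sets of four, the semi-stable configurations which are constant on $I$ and on $J$ form a closed orbit. Blow up the semi-stable locus along these orbits, and remove the strict transform of the strictly semi-stable locus. The geometric quotient of what remains by $\SL_2$ is $\bP$. It is a normal projective variety with an action of $S_8$, and it is the disjoint union of the open set $\bP^\circ$ and one exceptional divisor $E_{I,J}$ for each partition.

\begin{lemma}\label{lem:charts}
Fix $i_0\in I$ and $j_0\in J$. The divisor $E_{I,J}$ is covered by open subsets of $\bP$, indexed by $i_1\in I\setminus\{i_0\}$ and $j_1\in J\setminus\{j_0\}$, of the form
\[
	S=\left\{(t,a)\in\CC\times\CC^8\;\middle|\;
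	\begin{array}{l}
	a_{i_0}=a_{j_0}=0,\quad a_{i_1}=a_{j_1}=1,\\
	ta_ia_j\neq1\text{ for all }i\in I,\ j\in J
	\end{array}\right\}.
\]
A point with $t\neq0$ is the class of the stable configuration
\begin{equation}\label{eqn:config}
	p_i=ta_i\quad(i\in I),\qquad p_j=1/a_j\quad(j\in J).
\end{equation}
Moreover $E_{I,J}\cong\PP^2\times\PP^2$, and $E_{I,J}\cap S=\{t=0\}$ is a standard affine chart, with coordinates $(a_i)_{i\in I}$ on the first factor and $(a_j)_{j\in J}$ on the second.
\end{lemma}

\begin{proof}
Consider the invariant open set on which $p_i\neq p_j$ for all $i\in I$ and $j\in J$. Move $p_{i_0}$ to $0$ and $p_{j_0}$ to $\infty$, and write $p_i=\alpha_i$ and $p_j=1/\alpha_j$, so that $\alpha_{i_0}=\alpha_{j_0}=0$. This identifies the open set with $\PGL_2\times^{\CC^*}W$, where
\[
	W=\{\alpha\in\CC^3\times\CC^3\mid\alpha_i\alpha_j\neq1\text{ for all }i\in I,\ j\in J\}
\]
and $\CC^*$ acts on the two factors with weights $1$ and $-1$. Kirwan's construction blows up the origin of $W$ and removes the strict transforms of $\CC^3\times0$ and $0\times\CC^3$.

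The result is covered by the open sets on which both $\alpha_{i_1}$ and $\alpha_{j_1}$ generate the ideal of the exceptional divisor. Coordinates on such a set are the invariant ratios $a_i=\alpha_i/\alpha_{i_1}$ and $a_j=\alpha_j/\alpha_{j_1}$, the function $\alpha_{i_1}$ of weight $1$, and the unit $\alpha_{j_1}/\alpha_{i_1}$ of weight $-2$. So the quotient has coordinates $a$ and $t=\alpha_{i_1}\alpha_{j_1}$, and equals $S$. The formulas for $a$ show that the loci $\{t=0\}$ glue to $\PP^2\times\PP^2$. For $t\neq0$, multiplying all eight points by $\alpha_{j_1}$ gives \eqref{eqn:config}.
\end{proof}

\section{Stable replacement by cutting a square}\label{sec:square}

Throughout this section we fix a chart $S$ as in Lemma~\ref{lem:charts}.

\subsection{The equation}

Put
\[
	c:=|I\cap\{1,2,3,4\}|-2\in\{0,\pm1,\pm2\},\qquad w:=x^cy,\qquad x':=t/x.
\]
Let $\ell_i:=1-a_ix'$ for $i\in I$ and $\ell_j:=1-a_jx$ for $j\in J$, and set
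\[
	F:=\ell_1\ell_2\ell_3\ell_4,\qquad G:=\ell_5\ell_6\ell_7\ell_8.
\]
For the configuration \eqref{eqn:config} we may take $f=x^{2+c}F$ and $g=x^{2-c}G$. The function $\varphi$ in \eqref{eqn:phi} becomes
\begin{equation}\label{eqn:phiw}
	\varphi=wF+w^{-1}G.
\end{equation}

\subsection{The toric degeneration}\label{ssec:toric}

The line $m=cn$ cuts the square $Q=\{(m,n)\in\RR^2: |m|,|n|\le2\}$ into two lattice polygons $Q^+$ and $Q^-$, on which $m\ge cn$ and $m\le cn$ respectively (see Figure~\ref{fig:square}). Consider the lattice polyhedron
\[
	\widetilde{Q}:=\{(m,n,l)\in Q\times\RR\mid l\ge0,\ l\ge cn-m\}.
\]
We attach to a lattice point $(m,n,l)$ the monomial
\[
	x^my^nt^l=x^{\,l+m-cn}(x')^{l}w^n.
\]
Thus the two inequalities on $l$ say that the monomial belongs to $\CC[x,x',w^{\pm1}]$. By \eqref{eqn:phi} and \eqref{eqn:phiw}, all the monomials of $\varphi$ lie in $\widetilde{Q}$.

\begin{figure}[!ht]
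\begin{tikzpicture}[scale=0.6]
\foreach \val/\sh/\ea/\eb in {0/0/0/2, 1/6.5/2/2, 2/13/2/1}{
	\begin{scope}[xshift=\sh cm]
	\draw[line width=1.2pt] (-2,-2) rectangle (2,2);
	\draw[line width=1.2pt] (-\ea,-\eb) -- (\ea,\eb);
	\foreach \mm in {-2,...,2}{
		\fill[red] (\mm,1) circle (4pt);
		\fill[red] (\mm,-1) circle (4pt);
	}
	\node at (1.3,-0.3) {$Q^+$};
	\node at (-1.2,0.3) {$Q^-$};
	\node at (0,-2.7) {$c=\val$};
	\end{scope}
}
\end{tikzpicture}
\caption{The cut of the square for $c\ge0$. The exponents $(m,n)$ of the monomials of $\varphi$ are among the red points.}\label{fig:square}
\end{figure}

Let $\cY$ be the toric threefold of $\widetilde{Q}$, with its projective morphism $t:\cY\to\CC$. Let $\partial$ be the sum of the four toric divisors given by the vertical facets. The two lower facets project isomorphically onto $Q^+$ and $Q^-$. They give toric surfaces $Y^+$ and $Y^-$, which meet along the curve $D$ corresponding to the cut. The following properties are read off from $\widetilde{Q}$; see \cite[Chapters 4 and 7--9]{CLS11} for the dictionary.

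\begin{enumerate}
\item[(T1)] Over $t\neq0$, the fibers of $(\cY,\partial)$ are $(P,\partial_P)$. We have $\cY\setminus\partial=\Spec\CC[x,x',w^{\pm1}]$, and on this open set $t=xx'$, $Y^+=\{x'=0\}$, and $Y^-=\{x=0\}$. In particular $\dv(t)=Y^++Y^-$.

\item[(T2)] The toric variety $\cY$ is Cohen--Macaulay. Its canonical divisor is $-\partial-Y^+-Y^-$, so $\omega_\cY\cong\cO(-\partial)$.

\item[(T3)] The lower facets contain the origin, and the vertical ones are at lattice distance two from it. So the relatively ample Cartier divisor defined by $\widetilde{Q}$ is $2\partial$, and the monomials in $\widetilde{Q}$ are sections of $\cO(2\partial)$. The same reasoning for $Q^\pm$ shows that $2\partial$ restricts to $2\partial^\pm$ on $Y^\pm$, where $D+\partial^\pm$ is the reduced toric boundary of $Y^\pm$.

\item[(T4)] The divisor $\partial$ is Cartier along the orbit of any face of $\widetilde{Q}$ which contains a point of $2\ZZ^3$. The origin and the vertices over the corners of $Q$ are such points, and so are the ends of the cut if $|c|\le1$. Hence $\partial$ is Cartier everywhere except, when $|c|=2$, at the two fixed points given by the vertices $\pm(c,1,0)$. The monomials of these vertices are $w^{\pm1}$.
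\end{enumerate}

The construction is symmetric in $I$ and $J$. Indeed, exchanging them amounts to replacing $(x,y,c)$ by $(x',t^cy,-c)$, which preserves $w$, $\varphi$, and $\cY$, and exchanges the roles of $Y^+$ and $Y^-$.

\subsection{The family of stable pairs}

\begin{proposition}\label{prop:family}
There is a family $(\cX,\epsilon\cR)\to S$ as in \textup{(M2)} whose fiber over a point with $t\neq0$ is $(X_\bp,\epsilon R_\bp)$, with $\bp$ given by \eqref{eqn:config}.
\end{proposition}

\begin{proof}
\textbf{The double cover:} Let $\cY_S$ be the pull-back of $\cY$ along $t:S\to\CC$. It is an open subset of $\cY\times\CC^4$, so by (T2) it is Cohen--Macaulay with dualizing sheaf $\omega=\cO(-\partial)$. By (T3), $\cB:=\dv(\varphi)+2\partial$ is an effective and relatively ample Cartier divisor on $\cY_S$. Define
\[
	\pi:\cX:=\Spec_{\cY_S}(\cO\oplus\omega)\longrightarrow\cY_S,
\]
where the product of two sections $u,v$ of $\omega$ is the function $uv\varphi$. For $t\neq0$ the fiber of $\cX$ is $X_\bp$, by (T1) and \eqref{eqn:phi}.

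Since $\cO$ and $\omega$ are Cohen--Macaulay, so is $\cX$. By duality for the finite morphism $\pi$,
\[
	\pi_*\omega_\cX=\mathcal{H}om(\cO\oplus\omega,\omega)=\omega\oplus\cO,
\]
and this module is freely generated over $\pi_*\cO_\cX$ by the projection $\cO\oplus\omega\to\omega$. Hence $\omega_\cX\cong\cO_\cX$. As $S$ is smooth and all fibers have dimension two, $\cX\to S$ is flat, and its fibers are Gorenstein with trivial dualizing sheaf.

\textbf{The ramification divisor:} The monomials $w$ and $w^{-1}$ have coefficient $1$ in \eqref{eqn:phiw}. So $\cB$ misses the two points in (T4) for every value of $a$. Away from these points, $\cX$ is locally given by $z^2=b$, where $b$ is a local equation of $\cB$. Thus $\cR:=\{z=0\}$ is a Cartier divisor on $\cX$. It maps isomorphically onto $\cB$, and it is relatively ample because $2\cR=\pi^*\cB$.

\textbf{The singularities:} The fibers with $t\neq0$ are stable by Proposition~\ref{prop:interior}. Let $(X,\epsilon R)$ be the fiber over a point $(0,a)$. Setting $x'=0$ in $F$ and $G$, we obtain polynomials $F^+,G^+\in\CC[x]$ with
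\begin{equation}\label{eqn:FG}
	F^+(0)=G^+(0)=1,\qquad F^+G^+=\prod_{j\in J}(1-a_jx).
\end{equation}
By (T1) and (T3), $\cB$ does not contain $Y^+$, and it restricts to
\begin{equation}\label{eqn:Bplus}
	B^+=\dv(wF^++w^{-1}G^+)+2\partial^+.
\end{equation}
Apply Lemma~\ref{lem:form} to $F^+$ and $G^+$. The form $\frac{dx}{x}\wedge\frac{dw}{w}$ has divisor $-D-\partial^+$ on the toric surface $Y^+$, so
\[
	\dv_{Y^+}\theta=-2D-B^+,\qquad \Gamma=[0]+\frac14\sum_{j\in J}[1/a_j].
\]
The four points $1/a_j\in\PP^1$ are different from $0$. They are not all equal, because $a_{j_0}\neq a_{j_1}$. Hence Lemma~\ref{lem:form}(2) applies, and $(Y^+,D,B^+)$ satisfies the hypotheses of Lemma~\ref{lem:cover}. By symmetry so does $(Y^-,D,B^-)$, where $B^-$ is the restriction of $\cB$ to $Y^-$.

In particular $\cR$ contains no component of a fiber, so it is a relative Cartier divisor. By Lemma~\ref{lem:cover}(1), the curves $B^\pm$ are reduced and do not contain $D$. Therefore the Cohen--Macaulay surface $X$ is smooth in codimension one away from $\pi^{-1}(D)$. Over the generic point of $D$ it is \'etale over $\{xx'=0\}$, hence nodal. Its normalization is the disjoint union of double covers of $Y^+$ and $Y^-$ with branch divisors $B^+$ and $B^-$, and the conductor is the preimage of $D$. So Lemma~\ref{lem:cover}(2) gives the required log canonicity. Since $K_X\sim0$ and $R$ is ample, $(X,\epsilon R)$ is stable. Finally, $R^2=16$ by flatness.
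\end{proof}

\begin{remark}
The values $|c|=0,1,2$ correspond to \textsf{types a}, \textsf{b}, and \textsf{c} of \cite[\S\,5]{MS21}. Figure~\ref{fig:square} shows that $Y^\pm$ is respectively $\PP^1\times\PP^1$, $\PP^2$, and a toric surface with two $A_1$ singularities on whose boundary curves $B^\pm$ has degrees $1,2,3,4$. This agrees with the stable replacements computed there.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:interior} and \ref{prop:family} give morphisms to $\SP$ from $\bP^\circ$ and from each chart $S$. Any two of them agree on a dense open subset of their common domain. Since $\bP$ is reduced and $\SP$ is separated, they glue to a morphism $\Phi:\bP\to\SP$. For the same reason $\Phi$ is $H$-invariant. Its image is $\overline{\bK}'$, because $\bP$ is projective and contains $\bU/\SL_2$ as a dense subset. We obtain a surjective morphism
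\[
	\overline{\Phi}:\bP/H\longrightarrow\overline{\bK}'.
\]

Let $\bp\in\bU$. The curve $R_\bp\cong B_\bp$ consists of two lines and the smooth genus three curve $C=\{y_0^2f+y_1^2g=0\}$. The hyperelliptic map of $C$, which is unique up to $\PGL_2$, is the projection to the $x$-line. It sends the intersections of $C$ with the two lines to $\{p_1,\ldots,p_4\}$ and $\{p_5,\ldots,p_8\}$. So the abstract curve $R_\bp$ determines the $(\SL_2\times H)$-orbit of $\bp$. Thus $\overline{\Phi}$ is injective on a dense open subset, and hence birational.

By Lemma~\ref{lem:finite} below, the projective morphism $\overline{\Phi}$ is finite. As $\bP/H$ is normal, $\overline{\Phi}$ is the normalization of $\overline{\bK}'$. That is, $\bP/H\cong\overline{\bK}$.
\end{proof}

\begin{lemma}\label{lem:finite}
The morphism $\Phi:\bP\to\SP$ has finite fibers.
\end{lemma}

\begin{proof}
It suffices to prove this for the restrictions of $\Phi$ to $\bP^\circ$ and to each $E_{I,J}$.

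Let $\bp$ be stable. By (M3), the abstract pair $(X_\bp,R_\bp)$ leaves finitely many possibilities for the covering involution. The involution determines the quotient $P$ and the curve $B_\bp$, and $P$ has two rulings. For one of them, $\{p_1,\ldots,p_8\}$ is the set of fibers which do not meet $B_\bp$ in exactly four distinct points. So the pair determines the class of $\bp$ in $\bP^\circ$ up to finitely many choices.

The pull-back to $E_{I,J}\cong\PP^2\times\PP^2$ of an ample line bundle on $\SP$ is $\cO(d_1,d_2)$ for some $d_1,d_2\ge0$. Consider the points $(0,a)$ of a chart $S$ for which $(a_i)_{i\in I}$ is fixed and the $a_j$, $j\in J$, are distinct. By \eqref{eqn:Bplus}, the corresponding curve $R$ has a component birational to $w^2=-G^+/F^+$. By \eqref{eqn:FG}, its normalization is the genus one double cover of $\PP^1$ branched at the four points $1/a_j$. As the cross-ratio of these points varies, we get infinitely many non-isomorphic curves, whereas a single $R$ has only finitely many components. So $\Phi$ is not constant along the second factor, and $d_2>0$. By symmetry $d_1>0$. Hence $\cO(d_1,d_2)$ is ample, and $\Phi$ is finite on $E_{I,J}$.
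\end{proof}

\end{document}
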